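\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\THHgr}{\mathrm{THH}^{\mathrm{gr}}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Modgr}{\mathrm{Mod}^{\mathrm{gr}}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\End}{\mathrm{End}}
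\newcommand{\map}{\mathrm{map}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GrSp}{\mathrm{GrSp}}
\newcommand{\CycSp}{\mathrm{CycSp}}
\newcommand{\GrCycSp}{\mathrm{GrCycSp}}
\newcommand{\und}{\mathrm{und}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\trf}{\mathrm{trf}}
\newcommand{\trc}{\mathrm{trc}}
\newcommand{\can}{\mathrm{can}}

\title[The residue sequence as a weight truncation]{The residue sequence in logarithmic THH\\ as a weight truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lundemo settled a conjecture of Rognes by identifying the residue sequence in logarithmic $\THH$ with the cofiber sequence of a transfer map, as modules in cyclotomic spectra. We give a short proof of this theorem in its full generality. In the universal case, both sequences arise by discarding the negative weights from the localization sequence for $\bS[t]\to\bS[t^{\pm1}]$. We obtain the grading on the latter from a single square of graded rings, so that no theory of graded $\THH$ for categories is needed.
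\end{abstract}

\maketitle

\section{Introduction}

Trace methods study algebraic $K$-theory through topological Hochschild and cyclic homology. Because these invariants do not satisfy d\'evissage, the localization sequences of Quillen \cite{Qui73} and Blumberg--Mandell \cite{BM08} have no literal counterparts for them. There are two ways to supply the missing term. Hesselholt--Madsen \cite{HM03} and Blumberg--Mandell \cite{BM20} construct it so as to be the cofiber of a transfer map. Rognes \cite{Rog09} and Rognes--Sagave--Schlichtkrull \cite{RSS26} construct it by imitating differential forms with logarithmic poles.

Rognes conjectured that the two approaches agree \cite[Conjecture 7.5]{Rog14}, and Lundemo proved a more general statement \cite[Theorems A and D]{Lun26}. This note gives a simpler proof of Lundemo's theorem. We first state the result, and then describe the argument and what it owes to earlier work.

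\subsection{Residues and transfers}
Let $d\ge0$, and let $\bS[t]$ be the spherical polynomial $\bE_2$-ring on a class $t$ of degree $2d$. Consider an $\bE_2$-ring $A$ and an $\bE_2$-map $\bS[t]\to A$ sending $t$ to $x\in\pi_{2d}(A)$. If $A$ is even, such a map exists for every $x$ \cite[Corollary 4.8]{RSS26}. We write $A/x=A\otimes_{\bS[t]}\bS$. There are two cofiber sequences of $\THH(A)$-modules in cyclotomic spectra:
\begin{gather}
\THH(A)\xrightarrow{\rho}\THH(A,\langle x\rangle)\xrightarrow{\res}\THH(A/x)[1],\label{eq:residue}\\
\THH(A/x)\xrightarrow{\trf}\THH(A)\xrightarrow{\can}\THH(A|x)\xrightarrow{\partial}\THH(A/x)[1].\label{eq:transfer}
\end{gather}
The first is the residue sequence of \cite{RSS26}. In the second, the transfer $\trf$ is induced by restriction of scalars, and $\THH(A|x)$ is defined as its cofiber.

\begin{thmalpha}[Lundemo]\label{thm:main}
For $A$ and $x$ as above, there is an equivalence
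\[
\varphi\colon\THH(A,\langle x\rangle)\xrightarrow{\simeq}\THH(A|x)
\]
of $\THH(A)$-modules in cyclotomic spectra such that $\res\simeq\partial\circ\varphi$. Moreover, $\varphi\circ\rho\simeq\pm\can$, with a sign that does not depend on the map $\bS[t]\to A$.
\end{thmalpha}

The sign is a matter of convention, since replacing $\partial$ and $\varphi$ by their negatives reverses it. As in \cite{Lun26}, one may orient boundary maps so that it is $+$. The case $d=0$ includes every commutative ring $A$ with a non-zero divisor $x$, for which $A/x$ is the ordinary quotient.

\subsection{D\'evissage in non-negative weights}
Give $t$ weight $1$. The logarithmic $\THH$ of $\bS[t]$ is by definition the part of $\THH(\bS[t^{\pm1}])$ in non-negative weights. On the other hand, there is a localization sequence
\begin{equation}\label{eq:introloc}
\THH(E)\to\THH(\bS[t])\to\THH(\bS[t^{\pm1}]),\qquad E=\End_{\bS[t]}(\bS).
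\end{equation}
The ring $E$ consists of $\bS$ in weight $0$ and one further sphere in weight $-1$. D\'evissage would say that $\THH(\bS)\to\THH(E)$ is an equivalence. This is false, but it is true in non-negative weights. Truncating \eqref{eq:introloc} should therefore give the following statement, in which $\THHgr$ denotes $\THH$ with its weight grading.

\begin{thmalpha}\label{thm:universal}
There is a cofiber sequence
\[
\THHgr(\bS)\to\THHgr(\bS[t])\xrightarrow{\rho}\THHgr(\bS[t^{\pm1}])_{\ge0}\xrightarrow{\delta}\THHgr(\bS)[1]
\]
of $\THHgr(\bS[t])$-modules in graded cyclotomic spectra. After forgetting the grading, its first map is the transfer, as a map of $\THH(\bS[t])$-modules in cyclotomic spectra.
\end{thmalpha}

The obstacle is that the first map of \eqref{eq:introloc} is not induced by a ring map. It is thus not clear that it respects the grading, coherently with the Frobenius maps and the module structure. We get around this by replacing $\bS[t]$ with the Morita equivalent ring $\End_{\bS[t]}(\bS[t]\oplus\bS)$. The whole of \eqref{eq:introloc} is then induced by a commutative square of graded $\bS[t]$-algebras. Theorem \ref{thm:main} follows from Theorem \ref{thm:universal} by base change.

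\subsection{Relation to earlier work}
The closest work is \cite{Lun26}, and several ideas come from there: the reduction to $\bS[t]$, the use of weights and of the ring $E$, and the control of residue maps through graded mapping spectra, for which Lundemo credits a suggestion of Rognes. Theorem \ref{thm:universal} corresponds to \cite[Proposition 3.22]{Lun26}. Expressing the map that a bimodule induces on Hochschild homology as a zigzag through an endomorphism ring is also an established device; see Keller \cite{Kel98}, and \cite[Construction 4.6.1]{NaS26} for a recent use. Our contribution is to apply it to the entire localization sequence, with its grading and module structure, and then to truncate. This removes three parts of the original proof:
\begin{enumerate}
\item[(a)] the construction of a symmetric monoidal, cyclotomic, graded $\THH$ for categories, by higher categorical traces, a many-object Frobenius and a Kan extension \cite[Section 3.6]{Lun26};
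\item[(b)] the explicit splittings and Frobenius lifts, and the null-homotopy of the transfer, which yield a first, non-linear equivalence \cite[Sections 2.2, 2.3, 2.9 and 3.1]{Lun26};
\item[(c)] the passage from that equivalence to a linear one, and the comparison of graded and ungraded mapping spectra that identifies the residue \cite[Sections 3.18--3.23]{Lun26}, of which only the short Lemma \ref{lem:scalar} remains.
\end{enumerate}
Our proof of Theorem \ref{thm:universal} involves no calculation of $\THH(\bS[t])$ or of $\THH(\bS[t^{\pm1}])$, and we use no result of \cite{Lun26}. We do not revisit the comparison of log differential graded rings in \cite[Theorem C]{Lun26}.

\subsection{Outline}
Section \ref{sec:background} states the results that we cite and recalls the definitions of \eqref{eq:residue} and \eqref{eq:transfer}. Theorems \ref{thm:universal} and \ref{thm:main} are proved, in this order, in Section \ref{sec:proof}.

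\section{Graded rings and logarithmic $\THH$}\label{sec:background}

The material of this section is standard. Modules over $\bE_1$-rings are right modules in $\Mod(-)$ and $\Perf(-)$, while modules over $\THH$ of an $\bE_2$-ring are left modules.

\subsection{Graded cyclotomic spectra}\label{subsec:graded}
Let $\GrSp$ be the category of $\bZ$-graded spectra, with Day convolution. We call the grading the \emph{weight}, and write $X\{n\}$ for $X$ with its weights raised by $n$. An object of $\GrCycSp$ is a graded spectrum $X$ with $S^1$-action and equivariant Frobenius maps $X_n\to X_{pn}^{tC_p}$ for all primes $p$ \cite[Appendix A]{AMMN22}. The functor $\und\colon X\mapsto\bigoplus_nX_n$ forgets the grading. Both on $\GrSp$ and on $\GrCycSp$, it is symmetric monoidal, exact and conservative. We use the same letter for a graded ring and its underlying ring.

The Frobenius maps preserve the sign of the weight. Hence $\GrCycSp$ is the product of its subcategories of objects in negative, zero and positive weights, and the middle factor is $\CycSp$. The truncation $X\mapsto X_{\ge0}$ is exact, and it is lax symmetric monoidal because it is right adjoint to the inclusion of a symmetric monoidal subcategory. It therefore defines an exact endofunctor of the modules over any algebra concentrated in non-negative weights.

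We use the following two facts about $\THH$.
\begin{enumerate}
\item[(T1)] There is a symmetric monoidal functor $\THH\colon\mathrm{Cat}^{\mathrm{perf}}_\infty\to\CycSp$ which takes Karoubi sequences to cofiber sequences, and in particular preserves finite products. On $\bE_1$-rings, $\THH\circ\Perf\simeq\THH$ as symmetric monoidal functors. See \cite[Theorems 5.12 and 7.1]{BM12} and \cite[Section 2]{Mat20}.
\item[(T2)] The cyclic bar construction of graded $\bE_1$-rings refines to a symmetric monoidal functor $\THHgr\colon\Alg(\GrSp)\to\GrCycSp$, and $\und\circ\THHgr\simeq\THH\circ\und$ as symmetric monoidal functors. See \cite[A.5, A.10, A.15 and A.16]{AMMN22}.
\end{enumerate}
Note that (T1) involves no gradings, and that (T2) concerns rings only.

\subsection{Algebras and linear categories}
Let $\cV$ be $\Sp$ or $\GrSp$, and let $\mathrm{Pr}_\cV$ be the category of $\cV$-modules in presentable $\infty$-categories. A \emph{marking} of such a category is a choice of an object in it. By \cite[Theorems 4.8.5.11 and 4.8.5.16]{Lur17}, the functor
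\begin{equation}\label{eq:theta}
\Alg(\cV)\to(\mathrm{Pr}_\cV)_{\cV/},\qquad C\mapsto(\Mod_C(\cV),C),
\end{equation}
to marked categories is symmetric monoidal and fully faithful. It has a right adjoint, which sends $(\cC,X)$ to the endomorphism algebra $\End(X)$ in $\cV$. We write $\Modgr(C)$ for $\Mod_C(\GrSp)$, and in the graded case we have $\End(X)_n=\map(X\{n\},X)$. To forget the grading of a category means to apply $\Sp\otimes_{\GrSp}-$. This turns $\Modgr(C)$ into $\Mod(C)$, naturally and symmetric monoidally in $C$ \cite[Theorems 4.8.4.6 and 4.8.5.16]{Lur17}.

We view an $\bE_2$-algebra $P$ in $\cV$ as an algebra in $\Alg(\cV)$. A \emph{$P$-algebra} is a left $P$-module in $\Alg(\cV)$, and a \emph{$P$-linear category} is a left $\Mod_P(\cV)$-module in $\mathrm{Pr}_\cV$. An $\bE_2$-map out of $P$ makes its target a $P$-algebra. By (T2), the functor $\THHgr$ takes graded $P$-algebras to $\THHgr(P)$-modules.

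\begin{lemma}\label{lem:morita}
Let $P$ be a graded $\bE_2$-ring.
\begin{enumerate}
\item The functor $C\mapsto(\Modgr(C),C)$ from graded $P$-algebras to marked $P$-linear categories is fully faithful, with right adjoint $(\cC,X)\mapsto\End(X)$.
\item Let $X\in\Modgr(P)$ be perfect. After forgetting the grading, the counit at $(\Modgr(P),X)$ restricts to a fully faithful $\Perf(P)$-linear functor $\Perf(\End(X))\to\Perf(P)$. Its image is the thick subcategory generated by $\und(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The right adjoint of \eqref{eq:theta} is lax symmetric monoidal, so the adjunction passes to left modules over $P$ and over $(\Modgr(P),P)$; see \cite[7.3.2.7 and 7.3.2.13]{Lur17}. Since $\Modgr(P)$ is marked by its unit, a module of the latter kind is just a $P$-linear category with a marking. This proves (1).

For (2), consider the natural map from $\bigoplus_n\map(X\{n\},Y)$ to the spectrum of $P$-module maps $\und(X)\to\und(Y)$. It is an equivalence for $X=P\{m\}$, and hence for all perfect $X$. Taking $Y=X$, we see that the functor in question sends the free module of rank one to $\und(X)$ and induces an equivalence on its endomorphisms. The claim follows by passing to thick subcategories.
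\end{proof}

\subsection{The transfer}\label{subsec:transfer}
Let $C$ be a $P$-algebra, graded or not, with unit $q\colon P\to C$. Extension of scalars $q^*$ is $P$-linear, and its right adjoint $q_*$ preserves colimits. The projection map $M\otimes_Pq_*N\to q_*(M\otimes_PN)$ is an equivalence when $M$ is a shift of $P$, and hence for all $M$. Thus $q^*\dashv q_*$ is an adjunction of $P$-linear functors. If $C$ is perfect as a $P$-module, we obtain a $\Perf(P)$-linear functor $q_*\colon\Perf(C)\to\Perf(P)$. The \emph{transfer} is the resulting map
\[
\trf=\THH(q_*)\colon\THH(C)\to\THH(P)
\]
of $\THH(P)$-modules in cyclotomic spectra.

Base change of linear categories is a $2$-functor, and so it preserves adjunctions of linear functors. In particular, forgetting the grading turns the graded $q_*$ into the ungraded one. The same remark gives the following.

\begin{lemma}\label{lem:basechange}
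Let $P\to A$ be a map of $\bE_2$-rings, and let $C$ be a $P$-algebra which is perfect as a $P$-module. Then $\THH(A)\otimes_{\THH(P)}-$ takes the transfer of $P\to C$ to the transfer of $A\to A\otimes_PC$.
\end{lemma}

\begin{proof}
The functor \eqref{eq:theta} is symmetric monoidal and preserves geometric realizations. Hence $\Mod(A)\otimes_{\Mod(P)}-$ takes $q^*$ to extension of scalars along $A\to A\otimes_PC$, and so it takes $q_*$ to restriction of scalars. On compact objects, this identifies $\Perf(A)\otimes_{\Perf(P)}q_*$ with restriction of scalars. Now the map
\[
\THH(A)\otimes_{\THH(P)}\THH(\cC)\to\THH(\Perf(A)\otimes_{\Perf(P)}\cC)
\]
is natural in the $\Perf(P)$-module $\cC$. If $\cC=\Perf(C')$ for a $P$-algebra $C'$, its target is $\THH(A\otimes_PC')$, and it is an equivalence because the cyclic bar construction commutes with tensor products and geometric realizations. Apply this to the source and the target of $q_*$.
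\end{proof}

\subsection{The residue sequence}\label{subsec:residue}
We recall the definitions of \cite{RSS26}. From now on,
\[
P=\bS[t],\qquad L=\bS[t^{\pm1}],\qquad R=\THHgr(P).
\]
Here $P$ is a graded $\bE_2$-ring whose underlying graded $\bE_1$-ring is free on a class $t$ of degree $2d$ and weight $1$. It comes with graded $\bE_2$-maps $j\colon P\to L$, which inverts $t$, and $q\colon P\to\bS$, which collapses the positive weights. There is a cofiber sequence
\begin{equation}\label{eq:koszul}
P[2d]\{1\}\xrightarrow{t}P\to q_*\bS
\end{equation}
in $\Modgr(P)$, so that $q_*\bS$ is perfect.

Since $R$ is concentrated in non-negative weights, truncating $\THHgr(j)$ gives an $R$-linear map $\rho\colon R\to\THHgr(L)_{\ge0}$. The universal residue map is defined by an identification of its cofiber, that is, by a cofiber sequence
\begin{equation}\label{eq:univres}
R\xrightarrow{\rho}\THHgr(L)_{\ge0}\xrightarrow{\res}\THHgr(\bS)[1]
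\end{equation}
of $R$-modules in $\GrCycSp$ \cite[Proposition 9.9]{RSS26}. Our argument applies to any such identification. Given an $\bE_2$-map $P\to A$ sending $t$ to $x$, one sets
\[
\THH(A,\langle x\rangle)=\THH(A)\otimes_{\THH(P)}\und(\THHgr(L)_{\ge0}),
\]
and \eqref{eq:residue} is obtained by applying $\THH(A)\otimes_{\THH(P)}\und(-)$ to \eqref{eq:univres}. For $d=0$, the term $\und(\THHgr(L)_{\ge0})$ is the suspension spectrum of the replete bar construction of $\mathbb N$, so that this recovers the definition of \cite{Rog09}.

\section{Truncating the localization sequence}\label{sec:proof}

We first show that d\'evissage holds in non-negative weights, and then lift the localization sequence to graded cyclotomic $R$-modules. Together, these two steps give Theorem \ref{thm:universal}. It then only remains to compare $\delta$ with the residue map.

\subsection{Factoring the transfer}
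Let $E=\End(q_*\bS)$, a graded $P$-algebra by Lemma \ref{lem:morita}(1). By adjunction, the $P$-linear functor $q_*$ factors as
\begin{equation}\label{eq:factor}
\Modgr(\bS)\xrightarrow{e^*}\Modgr(E)\xrightarrow{\iota}\Modgr(P),
\end{equation}
where $e\colon\bS\to E$ is a map of graded $P$-algebras and $\iota$ is the counit. By \eqref{eq:koszul} we have $j^*\iota(E)\simeq L/t\simeq0$. The weight shifts of $E$ generate $\Modgr(E)$, so $j^*\iota$ is the zero functor. After forgetting the grading, we obtain a sequence
\begin{equation}\label{eq:karoubi}
\Perf(E)\xrightarrow{\iota}\Perf(P)\xrightarrow{j^*}\Perf(L)
\end{equation}
of $\Perf(P)$-modules. By Lemma \ref{lem:morita}(2), its first functor is the inclusion of the thick subcategory generated by $P/t$. Thus \eqref{eq:karoubi} is the usual Karoubi sequence for inverting $t$; see \cite[Section 7.2.3]{Lur17} and \cite[Theorem 1.11]{ABG18}. The Ore condition required there holds because $\pi_*(P)$ is graded commutative.

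\begin{lemma}\label{lem:devissage}
The map $e$ induces an equivalence $\THHgr(\bS)\xrightarrow{\simeq}\THHgr(E)_{\ge0}$ of $R$-modules in $\GrCycSp$.
\end{lemma}

\begin{proof}
Mapping \eqref{eq:koszul} into $q_*\bS$ gives a fiber sequence $E\to\bS\to\bS[-2d]\{-1\}$ of graded spectra, whose first map sends the identity to $1$. Hence $E$ is concentrated in weights $0$ and $-1$, and its unit $e$ is an equivalence in weight $0$. Every tensor power of $e$ is therefore an equivalence in non-negative weights, and so is the induced map of cyclic bar constructions.
\end{proof}

\subsection{Grading the localization sequence}
The following is the main step.

\begin{proposition}\label{prop:gradedloc}
There is a cofiber sequence
\begin{equation}\label{eq:gradedloc}
\THHgr(E)\xrightarrow{\tau}R\xrightarrow{\THHgr(j)}\THHgr(L)
\end{equation}
of $R$-modules in $\GrCycSp$, whose underlying sequence of $\THH(P)$-modules in $\CycSp$ is $\THH$ of \eqref{eq:karoubi}.
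\end{proposition}

\begin{proof}
Consider the square of $P$-linear categories
\begin{equation}\label{eq:catsquare}
\begin{tikzcd}[column sep=7em]
\Modgr(P)\times\Modgr(E)\ar{r}{(M,N)\mapsto M\oplus\iota N}\ar[swap]{d}{\mathrm{pr}_1}&\Modgr(P)\ar{d}{j^*}\\
\Modgr(P)\ar{r}{j^*}&\Modgr(L).
\end{tikzcd}
\end{equation}
The product is also a coproduct, so it suffices to specify the commutativity on each factor. On the first factor both composites are $j^*$, and on the second both are zero. Mark the upper left corner by $(P,E)$, and the other corners by the images of this object. Taking endomorphism algebras, we obtain a square of graded $P$-algebras
\begin{equation}\label{eq:ringsquare}
\begin{tikzcd}
P\times E\ar{r}\ar[swap]{d}{\mathrm{pr}_1}&B\ar{d}\\
P\ar{r}{j}&L,
\end{tikzcd}
\qquad B=\End(P\oplus q_*\bS).
\end{equation}

The counit maps $\Modgr$ of \eqref{eq:ringsquare} to \eqref{eq:catsquare}. After forgetting the grading and passing to compact objects, it is an equivalence at every corner. At $B$, this is Lemma \ref{lem:morita}(2), since $P\oplus q_*\bS$ generates $\Perf(P)$. At the other corners it is clear. Hence $\Perf$ of \eqref{eq:ringsquare} is the square
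\begin{equation}\label{eq:perfsquare}
\begin{tikzcd}[column sep=7em]
\Perf(P)\times\Perf(E)\ar{r}{(M,N)\mapsto M\oplus\iota N}\ar[swap]{d}{\mathrm{pr}_1}&\Perf(P)\ar{d}{j^*}\\
\Perf(P)\ar{r}{j^*}&\Perf(L)
\end{tikzcd}
\end{equation}
of $\Perf(P)$-modules.

Now apply $\THHgr$ to \eqref{eq:ringsquare}. By (T2), the result is a square of $R$-modules in $\GrCycSp$, and by (T1) its underlying square is $\THH$ of \eqref{eq:perfsquare}. The two projections give a map $\THHgr(P\times E)\to R\oplus\THHgr(E)$, which is an equivalence because its underlying map is one. The square thus takes the form
\[
\begin{tikzcd}[column sep=large]
R\oplus\THHgr(E)\ar{r}{(\sigma,\tau')}\ar[swap]{d}{\mathrm{pr}_1}&\THHgr(B)\ar{d}{\lambda}\\
R\ar{r}{\THHgr(j)}&\THHgr(L).
\end{tikzcd}
\]
Its commutativity consists of a homotopy $\lambda\sigma\simeq\THHgr(j)$ and a null-homotopy of $\lambda\tau'$. On underlying objects, the two summands are included by the two factors of $\Perf(P)\times\Perf(E)$. Therefore $\und(\sigma)$ is the identity of $\THH(P)$, and the underlying sequence of
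\[
\THHgr(E)\xrightarrow{\tau'}\THHgr(B)\xrightarrow{\lambda}\THHgr(L),
\]
with its null-homotopy, is $\THH$ of \eqref{eq:karoubi}. The latter is a cofiber sequence by (T1). Since $\und$ is exact and conservative, $\sigma$ is an equivalence and the displayed sequence is a cofiber sequence. We conclude by setting $\tau=\sigma^{-1}\tau'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Apply the exact functor $(-)_{\ge0}$ to \eqref{eq:gradedloc}. The middle term is unchanged, and the second map becomes $\rho$. By Lemma \ref{lem:devissage}, the first term becomes $\THHgr(\bS)$ and the first map becomes $\tau\circ\THHgr(e)$. The underlying map of this composite is $\THH(\iota)\circ\THH(e^*)$, which is the transfer $\THH(q_*)$ by \eqref{eq:factor}.
\end{proof}

\subsection{Comparing the boundary maps}
The endomorphism spectrum of the unit of $\GrCycSp$ is $\map_{\CycSp}(\bS,\bS)=\TC(\bS)$. Each element of $\pi_0\TC(\bS)$ therefore acts naturally on all $R$-modules in $\GrCycSp$.

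\begin{lemma}\label{lem:scalar}
This action is an isomorphism from $\pi_0\TC(\bS)$ to the ring of homotopy classes of $R$-linear endomorphisms of $\THHgr(\bS)$.
\end{lemma}

\begin{proof}
Write $\bS$ for $\THHgr(\bS)$, and let $I$ be the fiber of $R\to\bS$. It is concentrated in positive weights. Its bar resolution presents $I$ as a colimit of free modules $R\otimes X$ with $X$ in positive weights, and $\map_R(R\otimes X,\bS)\simeq\map(X,\bS)\simeq0$ for these by Section \ref{subsec:graded}. Hence $\map_R(I,\bS)\simeq0$, so that
\[
\map_R(\bS,\bS)\to\map_R(R,\bS)\simeq\TC(\bS)
\]
is an equivalence. It sends multiplication by $\varepsilon$ to $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:universal} and \eqref{eq:univres}, both $\delta$ and $\res$ exhibit $\THHgr(\bS)[1]$ as the cofiber of $\rho$ in graded cyclotomic $R$-modules. They thus differ by an automorphism of their target. By Lemma \ref{lem:scalar}, we get $\res\simeq\varepsilon\delta$ for a unit $\varepsilon$ of $\pi_0\TC(\bS)$.

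Apply $\THH(A)\otimes_{\THH(P)}\und(-)$ to the sequence of Theorem \ref{thm:universal}. By Lemma \ref{lem:basechange}, the result is a cofiber sequence
\[
\THH(A/x)\xrightarrow{\trf}\THH(A)\xrightarrow{\rho}\THH(A,\langle x\rangle)\xrightarrow{\delta}\THH(A/x)[1]
\]
of $\THH(A)$-modules in cyclotomic spectra, and the relation $\res\simeq\varepsilon\delta$ persists. Comparing with \eqref{eq:transfer}, we obtain an equivalence $\psi\colon\THH(A,\langle x\rangle)\to\THH(A|x)$ with $\psi\rho\simeq\can$ and $\partial\psi\simeq\delta$. Set $\varphi=\varepsilon\psi$. Then $\partial\varphi\simeq\varepsilon\delta\simeq\res$, which proves the first assertion.

We also have $\varphi\rho\simeq\varepsilon\cdot\can$, where $\varepsilon$ was chosen before $A$. The second assertion follows because $\pi_0\TC(\bS)\cong\bZ$.\footnote{We recall the reason. The cofiber of $\bS\to\prod_p\bS^\wedge_p$ is the rational spectrum $H(\widehat{\bZ}/\bZ)$, so the arithmetic square of \cite[Section II.4]{NS18} gives a cofiber sequence $\TC(\bS)\to\prod_p\TC(\bS)^\wedge_p\to H(\widehat{\bZ}/\bZ)^{hS^1}$. We have $\TC(\bS)^\wedge_p\simeq(\bS\oplus\Sigma\mathbb{CP}^\infty_{-1})^\wedge_p$ by \cite{BHM93}; see also \cite[Section IV.3]{NS18}. Moreover, $\pi_{-1}\mathbb{CP}^\infty_{-1}=0$, since the $0$-cell is attached by the Hopf map. Hence $\pi_0\TC(\bS)$ is the kernel of $\widehat{\bZ}\to\widehat{\bZ}/\bZ$.}
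\end{proof}

\begin{remark}
The consequence for $K$-theory follows as in \cite{Lun26}. Orient the boundary maps so that the sign in Theorem \ref{thm:main} is $+$. Suppose that $K(A/x)\to K(A)\to K(A[x^{-1}])$ is a cofiber sequence, as it is for a uniformizer in a discrete valuation ring \cite{Qui73} and for the Bott class in $\mathrm{ku}$ \cite{BM08}. The cyclotomic trace is natural for restriction of scalars. Passing to cofibers and applying Theorem \ref{thm:main}, we obtain a map of cofiber sequences
\[
\begin{tikzcd}
K(A/x)\ar{r}\ar{d}{\trc}&K(A)\ar{r}\ar{d}{\trc}&K(A[x^{-1}])\ar{r}{\partial}\ar{d}&K(A/x)[1]\ar{d}{\trc}\\
\TC(A/x)\ar{r}{\trf}&\TC(A)\ar{r}{\rho}&\TC(A,\langle x\rangle)\ar{r}{\res}&\TC(A/x)[1].
\end{tikzcd}
\]
For the translation of Theorem \ref{thm:main} into the original wording of Rognes' conjecture, see \cite[Remark 3.31]{Lun26}.
\end{remark}

\begin{thebibliography}{AMMN22}

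\bibitem[ABG18]{ABG18} B.~Antieau, T.~Barthel, and D.~Gepner, \emph{On localization sequences in the algebraic $K$-theory of ring spectra}, J. Eur. Math. Soc. \textbf{20} (2018).

\bibitem[AMMN22]{AMMN22} B.~Antieau, A.~Mathew, M.~Morrow, and T.~Nikolaus, \emph{On the Beilinson fiber square}, Duke Math. J. \textbf{171} (2022).

\bibitem[BM08]{BM08} A.~J. Blumberg and M.~A. Mandell, \emph{The localization sequence for the algebraic $K$-theory of topological $K$-theory}, Acta Math. \textbf{200} (2008).

\bibitem[BM12]{BM12} A.~J. Blumberg and M.~A. Mandell, \emph{Localization theorems in topological Hochschild homology and topological cyclic homology}, Geom. Topol. \textbf{16} (2012).

\bibitem[BM20]{BM20} A.~J. Blumberg and M.~A. Mandell, \emph{Localization for $THH(ku)$ and the topological Hochschild and cyclic homology of Waldhausen categories}, Mem. Amer. Math. Soc. \textbf{265} (2020).

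\bibitem[BHM93]{BHM93} M.~B\"okstedt, W.~C. Hsiang, and I.~Madsen, \emph{The cyclotomic trace and algebraic $K$-theory of spaces}, Invent. Math. \textbf{111} (1993).

\bibitem[HM03]{HM03} L.~Hesselholt and I.~Madsen, \emph{On the $K$-theory of local fields}, Ann. of Math. (2) \textbf{158} (2003).

\bibitem[Kel98]{Kel98} B.~Keller, \emph{Invariance and localization for cyclic homology of DG algebras}, J. Pure Appl. Algebra \textbf{123} (1998).

\bibitem[Lun26]{Lun26} T.~Lundemo, \emph{On the residue sequence in logarithmic topological cyclic homology}, arXiv:2506.14545, revised version.

\bibitem[Lur17]{Lur17} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Mat20]{Mat20} A.~Mathew, \emph{Kaledin's degeneration theorem and topological Hochschild homology}, Geom. Topol. \textbf{24} (2020).

\bibitem[NaS26]{NaS26} F.~Naef and R.~Stoll, \emph{A rational model for the fiberwise THH transfer I: Sullivan algebras}, arXiv:2604.02516.

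\bibitem[NS18]{NS18} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018).

\bibitem[Qui73]{Qui73} D.~Quillen, \emph{Higher algebraic $K$-theory: I}, Lecture Notes in Math. \textbf{341}, Springer, 1973.

\bibitem[Rog09]{Rog09} J.~Rognes, \emph{Topological logarithmic structures}, Geom. Topol. Monogr. \textbf{16} (2009).

\bibitem[Rog14]{Rog14} J.~Rognes, \emph{Algebraic $K$-theory of strict ring spectra}, Proceedings of the International Congress of Mathematicians, Seoul, 2014.

\bibitem[RSS26]{RSS26} J.~Rognes, S.~Sagave, and C.~Schlichtkrull, \emph{Localization sequences for logarithmic topological cyclic homology}, arXiv:2506.08492, version of June 2026.

\end{thebibliography}

\end{document}
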